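\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\ld}{\dot\ell}
\newcommand{\tm}{\tau_{\max}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Lg}{\mathcal L}
\newcommand{\Ham}{\mathcal H}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Wc}{\mathcal W}
\newcommand{\Oi}{\Omega_\infty}
\newcommand{\hn}{\hat\nabla}
\newcommand{\bn}{\mathbf n}
\newcommand{\bx}{\mathbf x}
\newcommand{\ba}{\mathbf a}
\newcommand{\bE}{\mathbf E}
\newcommand{\bB}{\mathbf B}
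\newcommand{\bD}{\mathbf D}
\newcommand{\bH}{\mathbf H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Rigidity of the Kerr--Schild Double Copy and of Kerr--Schild Black Holes in Nonlinear Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kerr--Schild double copy of a static, spherically symmetric charge is known to be singular in every causal nonlinear electrodynamics (NED). We remove the symmetry assumption. For causal Lagrangians $\Lg(S,P)$ with a conformal weak-field limit, self-dual or not, we classify all stationary fields with Coulomb fall-off that have a geodesic, asymptotically radial principal null direction. We do not assume axial symmetry, vanishing shear, slow rotation or analyticity. Along the rays that reach infinity, a non-zero field is either the spherical dyon or the Kerr--Newman field, and the second case forces $\Lg$ to be linear on an open set. This gives a no-go theorem without spatial symmetry: a charged single copy whose source has zero area is a single point charge, and its Kretschmann scalar obeys the sharp bound $\liminf r^2K\ge8E(0)^2>0$. It also gives a uniqueness theorem for Einstein--NED: the only charged, rotating, asymptotically flat solution in the stationary Kerr--Schild class is Kerr--Newman. Born--Infeld, ModMax and all other analytic nonlinear theories in our class therefore have no such solution, for any electric and magnetic charges.
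\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The classical double copy of Monteiro, O'Connell and White~\cite{MOW} pairs a stationary Kerr--Schild metric with an abelian gauge field,
\begin{equation}\label{KS}
g_{\mu\nu}=\eta_{\mu\nu}+\phi\,k_\mu k_\nu\qquad\longleftrightarrow\qquad A_\mu=\phi\,k_\mu ,
\end{equation}
where $k$ is null and geodesic. Its two basic examples are Schwarzschild, which comes from the Coulomb field, and Kerr, which comes from the Maxwell field of a rotating charged disc.

Nonlinear electrodynamics (NED) softens the field of a point charge, so one may hope that it also softens the double copy. Pasarin and Tseytlin~\cite{PT} found that the curvature still diverges for Born--Infeld theory. Mkrtchyan and Svazas~\cite{MS} obtained regular metrics from fields that vanish at the centre. Babaei-Aghbolagh~\cite{BA} then proved that the point charge of a causal theory never has a regular double copy. For self-dual theories, described by a Courant--Hilbert (CH) function $\ell(\tau)$, the same work showed that two coefficients of the electrostatic potential control both this singularity and the interior of the Einstein--NED black hole. Those interiors are also classified in~\cite{HHK,RTbh}. These results concern spherically symmetric fields, and~\cite{BA} leaves dyonic and rotating Kerr--Schild configurations as open problems.

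Beyond spherical symmetry the linear theory is well understood. Debney, Kerr and Schild~\cite{DKS} integrated the Einstein--Maxwell equations for shear-free $k$. In vacuum, the Kerr metric is singled out by having its singularities in a bounded region~\cite{KW}, and its congruence can be derived from stationarity, axial symmetry and vanishing shear~\cite{AHH}.

For NED there are partial results. The Newman--Janis algorithm fails for Born--Infeld theory~\cite{CL}. Kubiz\v n\'ak, Tahamtan and Sv\'itek~\cite{KTS} showed that it fails for ModMax and for all nonlinear Lagrangians $\Lg(S)$ of one invariant, with purely electric or purely magnetic charge; see~\cite{Tah} for higher dimensions. They work to first order in the rotation, and they leave general $\Lg(S,P)$ open, noting that some nonlinear theories pass their test. Barrientos, Cisterna and Herdeiro~\cite{BCH} traced the ModMax obstruction to an anomalous decay of the magnetic dipole. On the other hand, exact rotating solutions exist for specially constructed theories~\cite{GD,AB,GBLM}, so a general obstruction cannot be purely local.

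We drop all spatial symmetry and ask two questions:
\begin{enumerate}
\item Which isolated stationary solutions of NED have a Kerr--Schild double copy, and can it be regular?
\item Which stationary, asymptotically flat Kerr--Schild metrics solve the Einstein--NED equations?
\end{enumerate}
Under the hypotheses of section~\ref{sec:NED}, the answers are as follows.
\begin{itemize}
\item \textbf{Rigidity.} A non-zero stationary field with a geodesic, asymptotically radial principal null direction is the spherical dyon or the Kerr--Newman field. The latter occurs only if $\Lg$ is linear on an open set (Theorem~\ref{thm:rigid}).
\item \textbf{Double copy.} The no-go theorem of~\cite{BA} holds without symmetry (Theorem~\ref{thm:nogo}). In a theory that is nowhere linear, rotation, higher multipoles, rings and multiple centres are all impossible. The curvature can be bounded only if an extended source hides the centre in every direction.
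\item \textbf{Einstein--NED black holes.} Every charged solution in the Kerr--Schild class is the static dyonic solution or Kerr--Newman (Theorem~\ref{thm:BH}). This is exact in the rotation and holds for general $\Lg(S,P)$ and arbitrary charges.
\item \textbf{Examples.} For a ModMax weak-field limit, the linearised equations allow shearing congruences at the couplings $\ee^{2\gamma}=3,6,10,\dots$. All of them are obstructed at second order.
\end{itemize}

Section~\ref{sec:NED} states the hypotheses and reduces the field equations by means of three lemmas. Section~\ref{sec:rigid} proves the rigidity theorem. Sections~\ref{sec:DC} and~\ref{sec:BH} apply it to the double copy and to Einstein gravity. Examples and a discussion follow in sections~\ref{sec:ex} and~\ref{sec:disc}. Appendix~\ref{app:harm} proves a lemma on spherical harmonics.

\paragraph{Notation.} The signature is $(-,+,+,+)$, and charges are fluxes divided by $4\pi$.
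\begin{itemize}
\item $\nabla$ is the gradient on $\mathbb R^3$ and $\hn$ the covariant derivative on the unit sphere $S^2$.
\item $J=\bn\times{}$ is the rotation by a right angle in the plane orthogonal to $\bn\in S^2$.
\item Electric and magnetic quantities are combined into complex numbers, with the real inner product $\ip{z_1}{z_2}=\re(\bar z_1z_2)$. For a real function $\Ham$ on $\mathbb C$, $\Ham'\in\mathbb C$ is its gradient and $\Ham''$ is its Hessian, a real-linear map.
\end{itemize}

\section{NED and its aligned fields}\label{sec:NED}

\subsection{Admissible theories}

Let $S=\frac12(\bE^2-\bB^2)$ and $P=\bE\cdot\bB$. The Lagrangian $\Lg(S,P)$ is continuous on an open domain containing the origin, vanishes at the origin and is smooth elsewhere. The stationary field equations are
\begin{gather}
\nabla\times\bE=\nabla\times\bH=0,\qquad\nabla\cdot\bD=\nabla\cdot\bB=0,\label{eom}\\
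\bD=\Lg_S\bE+\Lg_P\bB,\qquad\bH=\Lg_S\bB-\Lg_P\bE .\label{const}
\end{gather}
Lagrangians of ModMax type~\cite{ModMax} are not differentiable at $S=P=0$. At such points we only require~\eqref{const} to hold with some coefficients $\Lg_S>0$ and $\Lg_P$.

For parallel fields with components $e$ and $b$ we have $S+iP=\frac12(e+ib)^2$. The components of $\bD$ and $\bH$ are $d=\partial_e\Lg$ and $h=-\partial_b\Lg$, that is,
\begin{equation}\label{dh}
d+ih=(\Lg_S-i\Lg_P)(e+ib).
\end{equation}
As in~\cite{SGP}, we regard $\Ham=ed-\Lg$ as a function of $(d,b)$. Then
\begin{equation}\label{vw}
w\equiv d+ib,\qquad v\equiv e+ih=\Ham'(w),\qquad\ip vw=\Lg_S\,(e^2+b^2).
\end{equation}
We call the theory \emph{admissible} if it has the following two properties.
\begin{itemize}
\item[\textbf{T1}] Away from the origin, $\Lg_S>0$, $\partial_ed>0$, and the map $(e,b)\mapsto(d,b)$ is injective. Thus $\Ham(w)$ is single-valued and smooth for $w\neq0$.
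\item[\textbf{T2}] Near $w=0$, $\Ham=\Ham_0+\Ham_1$. The function $\Ham_0$ is homogeneous of degree two, and it is smooth with positive-definite Hessian for $w\ne0$. The $j$-th derivatives of $\Ham_1$ are $O(|w|^{4-j})$ for $j=0,1,2$.
\end{itemize}
Note that $w=0$ if and only if $e=b=0$.

Condition T1 is part of causality, which requires $\Lg_S>0$ and strict convexity of $\Lg$ in the electric field~\cite{SPL,RTbh}. Condition T2 says that there is a weak-field expansion around a conformal theory, as in~\cite{RTbh}. Since $\det\Ham''=-\partial_b^2\Lg/\partial_e^2\Lg$, positivity of the Hessian means that the conformal theory obeys $\partial_e^2\Lg>0>\partial_b^2\Lg$. The second inequality is the strong-field causality condition of~\cite{RTec}. Both hold for Maxwell and ModMax.

In particular, all the CH theories of~\cite{BA} are admissible. They have $\ell=\ee^\gamma\tau+O(\tau^2)$, with the causality conditions $\ld\ge1$ and $\ddot\ell\ge0$~\cite{RTsd}, and for them~\cite{RTbh}
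\begin{equation}\label{CH}
\tfrac12|w|^2=\tau\ld^{\,2},\qquad\Ham=2\tau\ld-\ell,\qquad v=w/\ld,\qquad\Ham_0=\tfrac12\ee^{-\gamma}|w|^2 .
\end{equation}

\subsection{Congruences and aligned fields}

Let the \emph{source} $\Gamma\subset\mathbb R^3$ be any compact set and let $\Omega=\mathbb R^3\setminus\Gamma$. All fields are smooth on $\Omega$ and independent of $t$. Nothing is assumed on $\Gamma$.

A \emph{congruence} is a null covector $k_\mu=(1,\bn)$ on $\Omega$ that is geodesic and asymptotically radial:
\begin{equation}\label{cong}
|\bn|=1,\qquad(\bn\cdot\nabla)\bn=0,\qquad\bn-\frac{\bx}{|\bx|}=o(1),\qquad\nabla\Big(\bn-\frac{\bx}{|\bx|}\Big)=o(|\bx|^{-1}).
\end{equation}
The integral curves of $\bn$ are straight, and we call them rays. Let $\Oi\subset\Omega$ be the set of points whose outgoing ray never meets $\Gamma$. It is open and connected, and it contains the exterior of a ball.

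We write $e,b,d,h$ for the components of $\bE,\bB,\bD,\bH$ along $\bn$. An \emph{aligned field} is a solution of~\eqref{eom} and~\eqref{const} on $\Omega$ such that
\begin{equation}\label{aligned}
\bB=b\,\bn-\bn\times\bE,\qquad\bE,\bB,\bD,\bH=O(|\bx|^{-2}).
\end{equation}
The first condition is $F_{\mu\nu}k^\nu\propto k_\mu$, i.e.\ $k$ is a principal null direction. It gives $S+iP=\frac12(e+ib)^2$, so \eqref{dh} and~\eqref{vw} apply. With~\eqref{const} it also gives
\begin{equation}\label{alignedD}
\bD=d\,\bn+\bn\times\bH .
\end{equation}

\subsection{Three lemmas}

\begin{lemma}[Ray coordinates]\label{lem:rays}
There is a smooth tangent vector field $\xi$ on $S^2$ such that
\begin{equation}\label{xrn}
\bx=r\,\bn+\xi(\bn)
\end{equation}
on $\Oi$, and $(r,\bn)$ are coordinates there. Decompose the endomorphism $M:Y\mapsto\hn_Y\xi$ as
\begin{equation}\label{M}
M=\theta+\Sigma J+\sigma,\qquad2\theta=\operatorname{div}\xi,\qquad2\Sigma=\operatorname{curl}\xi,
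\end{equation}
with $\sigma$ symmetric and traceless, and put $|\sigma|^2=\frac12\operatorname{tr}\sigma^2$. Then on $\Oi$
\begin{gather}
\Delta\equiv\det(r+M)=(r+\theta)^2+\Sigma^2-|\sigma|^2>0,\qquad
\nabla\cdot\bn=\frac{\partial_r\Delta}{\Delta},\qquad\nabla\times\bn=-\frac{2\Sigma}{\Delta}\,\bn,\label{optics}\\
\nabla_\perp f=\frac{r+\theta+\Sigma J-\sigma}{\Delta}\,\Dc f,\qquad\Dc f\equiv\hn f+\xi\,\partial_rf,\label{gradperp}
\end{gather}
where $\nabla_\perp$ is the part of the gradient orthogonal to $\bn$.
\end{lemma}
\begin{proof}
By~\eqref{cong}, the restriction of $\bn$ to a large sphere is $C^1$-close to the radial map. It is therefore a diffeomorphism onto $S^2$. Every ray of $\Oi$ leaves this sphere exactly once, so rays are labelled by their direction. This gives~\eqref{xrn} with $r=\bx\cdot\bn$. The smooth map $\bx\mapsto(r,\bn)$ has the left inverse~\eqref{xrn}, so it is a diffeomorphism onto its image.

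For $Y\in T_{\bn}S^2$, the differential of~\eqref{xrn} sends $\partial_r$ to $\bn$ and $Y+(\xi\cdot Y)\partial_r$ to $(r+M)Y$. Hence $\Delta\ne0$, and $\Delta>0$ by continuity along each ray. It also follows that $(r+M^T)\nabla_\perp f=\Dc f$, and that the transverse derivative of $\bn$ is $(r+M)^{-1}=(r+\theta-\Sigma J-\sigma)/\Delta$. These give~\eqref{optics} and~\eqref{gradperp}.
\end{proof}
Thus $\Sigma$ measures the twist of the congruence and $\sigma$ its shear. Moving the origin to $\bx_0$ replaces $\theta$ by $\theta+\bx_0\cdot\bn$ and leaves $\Sigma$ and $\sigma$ unchanged.

Define the complex potential $u=\int_r^\infty v\,\dd r$ along each ray. Since $\bE+i\bH$ is curl-free and $O(|\bx|^{-2})$, Stokes' theorem gives $\bE+i\bH=-\nabla u$ on $\Oi$. Also $u=O(1/r)$.

\begin{lemma}[Reduced equations]\label{lem:red}
For an aligned field there is a smooth function $z:S^2\to\mathbb C$ such that, on $\Oi$,
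\begin{equation}\label{radial}
\partial_ru=-v=-\Ham'(w),\qquad\Delta\,w=z(\bn)+2i\Sigma u .
\end{equation}
Moreover, the tangent vectors $\alpha=\ip{\Delta\,w}{\Dc u}$ and $\beta=\ip{i\Delta\,v}{\Dc u}$ satisfy
\begin{equation}\label{trans}
(r+\theta+\Sigma J)(\alpha-J\beta)=\sigma\,(\alpha+J\beta).
\end{equation}
\end{lemma}
\begin{proof}
Take the divergence of~\eqref{aligned} and~\eqref{alignedD}, using~\eqref{eom} and~\eqref{optics}. This gives $\partial_r(\Delta\,b)=-2\Sigma e$ and $\partial_r(\Delta\,d)=2\Sigma h$. So $\Delta\,w-2i\Sigma u$ is constant along rays, which is~\eqref{radial}.

The constitutive relations imply the identity $\bD\times\bB=\bE\times\bH$ of~\cite{BB}. With $\bB_\perp=-J\bE_\perp$ and $\bD_\perp=J\bH_\perp$, its transverse part reads
\[
d\,\bE_\perp+b\,\bH_\perp=J(e\,\bH_\perp-h\,\bE_\perp),\qquad\text{i.e.}\qquad\ip w{\nabla_\perp u}=J\ip{iv}{\nabla_\perp u}.
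\]
Inserting~\eqref{gradperp} and using $J\sigma=-\sigma J$ gives~\eqref{trans}.
\end{proof}
Equation~\eqref{radial} determines the field along each ray from $z$ and $\xi$. Equation~\eqref{trans} then constrains these data at every $r$.

Where $z\neq0$, define
\begin{equation}\label{data}
v_0=\Ham_0'(z),\qquad N=\ip z{v_0}=2\Ham_0(z)>0,\qquad\kappa(z)=\det\Ham_0''(z)>0,\qquad\tilde\kappa=\ip{\kappa'(z)}{iv_0}.
\end{equation}
Homogeneity, and a general identity for symmetric $2\times2$ matrices, give
\begin{equation}\label{hess}
\Ham_0''\,z=v_0,\qquad\Ham_0''\,i\,\Ham_0''=\kappa\,i .
\end{equation}

\begin{lemma}[Large-distance expansion]\label{lem:exp}
Let $I=\int_r^\infty\dd r/\Delta$. Locally uniformly on $\{z\ne0\}\subset S^2$,
\begin{equation}\label{uexp}
u=\Big(I-\frac23\kappa\Sigma^2I^3\Big)v_0+\Big(\kappa\Sigma I^2+\frac23\tilde\kappa\Sigma^2I^3\Big)iz+O(r^{-4}).
\end{equation}
The remainder has angular gradient $O(r^{-4})$ and radial derivative $O(r^{-5})$.
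\end{lemma}
\begin{proof}
Put $y=z+2i\Sigma u$. With $I$ as the independent variable, \eqref{radial} becomes
\[
\frac{\dd u}{\dd I}=\Ham_0'(y)+\Delta\,\Ham_1'(y/\Delta),\qquad u\big|_{I=0}=0 .
\]
Near $I=0$, $I^2\Delta$ is a smooth positive function of $(I,\bn)$. By T2, the last term and its first derivatives in $u$ and $\bn$ are therefore $O(I^4)$. This is a regular initial-value problem with a unique solution. Let $U(I,\bn)$ be the smooth solution obtained by dropping the last term. Gronwall's inequality, applied to the equation and to its $\bn$-derivative, shows that $u-U$ and its $\bn$-derivative are $O(I^5)$, and then $\partial_I(u-U)=O(I^4)$.

It remains to expand $U$. With $\partial_Iy=2i\Sigma\,\partial_IU$ and~\eqref{hess},
\[
\partial_IU=\Ham_0'(y),\qquad\partial_I^2U=2\Sigma\,\kappa(y)\,iy,\qquad\partial_I^3U\big|_{I=0}=4\Sigma^2(\tilde\kappa\,iz-\kappa v_0).
\]
Taylor's theorem gives~\eqref{uexp}.
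\end{proof}

\section{Rigidity of aligned fields}\label{sec:rigid}

\begin{theorem}[Rigidity]\label{thm:rigid}
Consider an aligned field of an admissible NED, with total electric and magnetic charges $q$ and $p$. Then $z=q+ip$ is constant. If $z=0$, the field vanishes on $\Oi$. If $z\ne0$, then after a translation one of the following holds on $\Oi$.
\begin{itemize}
\item[\textup{(i)}] \emph{Spherical dyon.} $\bn=\bx/|\bx|$, $r=|\bx|$, and
\begin{equation}\label{dyon}
\bD+i\bB=\frac{z}{r^2}\,\bn,\qquad\bE+i\bH=\Ham'\Big(\frac z{r^2}\Big)\,\bn .
\end{equation}
\item[\textup{(ii)}] \emph{Kerr--Newman field.} The congruence is that of Kerr, $\bx=r\bn+\ba\times\bn$ with a constant vector $\ba\ne0$. Writing $v_0=\hat q+i\hat p$,
\begin{equation}\label{KN}
\bE+i\bB=-\nabla\,\frac{\hat q+ip}{\zeta},\qquad\zeta=r-i\,\ba\cdot\bn=\sqrt{(\bx-i\ba)^2}.
\end{equation}
In this case $\kappa(z)=1$, and
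\begin{equation}\label{linear}
\Lg=c_SS+c_PP,\qquad\Lg_S-i\Lg_P=c_S-ic_P\equiv\frac{q+i\hat p}{\hat q+ip},
\end{equation}
at all values of $(S,P)$ taken on $\Oi$. These values include a non-empty open set.
\end{itemize}
\end{theorem}
The field~\eqref{KN} is the Coulomb field with an imaginary displacement, which is the electromagnetic field of the Kerr--Newman solution~\cite{Newman}. The proof uses three successive orders of~\eqref{trans} in $1/r$ to fix $z$ and $\xi$, and then solves the remaining equations exactly.

\subsection{First order: the charge is uniform}

\begin{proposition}\label{prop:z}
The function $z$ is the constant $q+ip$. If it is zero, the field vanishes on $\Oi$.
\end{proposition}
\begin{proof}
Where $z\ne0$, Lemma~\ref{lem:exp} gives $\Dc u=\hn v_0/r+O(r^{-2})$, $\Delta\,w\to z$ and $\Delta\,v\to v_0$. The leading order of~\eqref{trans} is then $\ip z{\hn v_0}=J\ip{iv_0}{\hn v_0}$. By~\eqref{hess} and $\hn v_0=\Ham_0''\hn z$, this is
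\begin{equation}\label{first}
\hn\log\Ham_0(z)=\frac{\kappa(z)|z|^2}{\Ham_0(z)}\;J\,\hn\arg z .
\end{equation}
The prefactor is a positive function of $\arg z$ alone. So the right-hand side is locally $J$ applied to a gradient, and it has zero divergence. Hence $\log\Ham_0(z(\bn))$ is harmonic on $\{z\ne0\}$.

If $z\not\equiv0$, the continuous function $\Ham_0(z(\bn))$ has a positive maximum on $S^2$. The set where it is attained is closed, and it is open by the strong maximum principle. Thus $\Ham_0(z)$ is constant. By~\eqref{first} so is $\arg z$, and hence so is $z$. The flux of $\bD+i\bB$ through a large sphere tends to $4\pi z$, so $z=q+ip$.

If $z=0$, then T2 and~\eqref{radial} give $|\partial_ru|\le C|w|=2C|\Sigma|\,|u|/\Delta$ on any closed outgoing half-ray in $\Oi$. Since $1/\Delta$ is integrable and $u\to0$, Gronwall's inequality gives $u=0$. Then $w=0$ and all the fields vanish.
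\end{proof}
From now on $z\ne0$, and the quantities~\eqref{data} are constants.

\subsection{Second and third order: the congruence}

\begin{proposition}\label{prop:cong}
After a translation, $\xi=\ba\times\bn$ for a constant vector $\ba$. If $\ba\ne0$, then $\kappa=1$.
\end{proposition}
\begin{proof}
\emph{Second order.} Since $I=1/r-\theta/r^2+O(r^{-3})$, Lemma~\ref{lem:exp} gives
\[
\Dc u=\frac{-v_0(\hn\theta+\xi)+\kappa\,iz\,\hn\Sigma}{r^2}+O(r^{-3}).
\]
To this order $\alpha=-N(\hn\theta+\xi)/r^2$ and $\beta=N\kappa\hn\Sigma/r^2$. Equation~\eqref{trans} requires
\begin{equation}\label{second}
\xi=-\hn\theta-\kappa J\hn\Sigma .
\end{equation}
Its divergence and curl are
\begin{equation}
\hn^2\theta=-2\theta,\qquad\kappa\,\hn^2\Sigma=-2\Sigma .
\end{equation}
The first equation says that $\theta$ is linear in $\bn$, so a translation sets $\theta=0$. If $\Sigma\equiv0$, then $\xi=0$ and we are done. Otherwise $\Sigma$ is a spherical harmonic of some degree $l\ge1$, with
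\begin{equation}\label{res}
\kappa\,l(l+1)=2 .
\end{equation}
Write its Hessian as $\hn\hn\Sigma=-\Sigma/\kappa+\Pi$, with $\Pi$ traceless. Then
\begin{equation}\label{xisigma}
\xi=-\kappa J\hn\Sigma,\qquad\sigma=-\kappa J\Pi,\qquad\Pi\,\hn\Sigma=\tfrac12\hn\big(|\hn\Sigma|^2+\Sigma^2/\kappa\big).
\end{equation}

\emph{Third order.} Put $\nu=\Sigma^2-|\sigma|^2=\Sigma^2-\kappa^2|\Pi|^2$, so that $I=1/r-\nu/(3r^3)+O(r^{-5})$. Lemma~\ref{lem:exp} gives
\begin{align*}
\Dc u&=-v_0\Big[\frac{\xi}{r^2}+\frac{\hn(\nu+2\kappa\Sigma^2)}{3r^3}\Big]
+iz\Big[\frac{\kappa\hn\Sigma}{r^2}+\frac{2\tilde\kappa\,\hn(\Sigma^2)-6\kappa\Sigma\,\xi}{3r^3}\Big]+O(r^{-4}),\\
\Delta\,w&=z+\frac{2\Sigma}{r}\,iv_0+O(r^{-2}),\qquad i\Delta\,v=iv_0-\frac{2\kappa\Sigma}{r}\,z+O(r^{-2}).
\end{align*}
We have $\ip z{v_0}=\ip{iz}{iv_0}=N$ and $\ip z{iz}=\ip{v_0}{iv_0}=0$. Therefore
\begin{equation}
\frac\alpha N=\frac{\kappa J\hn\Sigma}{r^2}-\frac{\hn(\nu-\kappa\Sigma^2)}{3r^3}+O(r^{-4}),\qquad
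\frac\beta N=\frac{\kappa\hn\Sigma}{r^2}+\frac{2\tilde\kappa\,\hn(\Sigma^2)}{3r^3}+O(r^{-4}).
\end{equation}
Since $J\Pi J=\Pi$, the right-hand side of~\eqref{trans} is $-2N\kappa^2\,\Pi\hn\Sigma/r^2+O(r^{-3})$. The terms of order $r^{-2}$ in~\eqref{trans} thus give
\[
\hn(\nu-\kappa\Sigma^2)-6\kappa^2\,\Pi\hn\Sigma+2\tilde\kappa J\hn(\Sigma^2)=0 .
\]
By~\eqref{xisigma} this is $\hn\Wc+2\tilde\kappa J\hn(\Sigma^2)=0$, where
\begin{equation}\label{W}
\Wc\equiv(1-4\kappa)\Sigma^2-3\kappa^2|\hn\Sigma|^2-\kappa^2|\Pi|^2 .
\end{equation}
Taking the divergence shows that $\Wc$ is harmonic on $S^2$, hence constant. By Lemma~\ref{lem:harm} this forces $l=1$. Then $\kappa=1$, $\Sigma=\ba\cdot\bn$ and $\xi=-J\hn\Sigma=\ba\times\bn$.
\end{proof}

\subsection{Exact solution}

In the rotating case, the separated form~\eqref{sep} and the integrability condition~\eqref{key} below are of the kind introduced by Garc\'ia-D\'iaz~\cite{GD,AB} for axisymmetric fields aligned with two null directions. Here they are consequences of~\eqref{trans}, and the behaviour at infinity leaves only one solution.

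\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
By Propositions~\ref{prop:z} and~\ref{prop:cong} we may assume that $z\ne0$ is constant and
\[
\theta=0,\qquad\sigma=0,\qquad\Sigma=\ba\cdot\bn,\qquad\xi=-J\hn\Sigma,\qquad\Delta=r^2+\Sigma^2 .
\]
If $\ba=0$, then $w=z/r^2$ by~\eqref{radial}. So $u$ depends only on $r$, the transverse fields vanish, and we obtain~(i).

Let $\ba\neq0$, so that $\kappa=1$. Fix a ray with $\hn\Sigma\ne0$, and let $(r_*,\infty)$ be its largest interval in $\Oi$ on which $w\ne0$. The initial-value problem~\eqref{radial} involves $\bn$ only through $\Sigma$. By uniqueness, $u=u(r,\Sigma)$ near each point of this interval. Hence $\Dc u=u_\Sigma\hn\Sigma+v\,J\hn\Sigma$, where subscripts denote partial derivatives.

Equation~\eqref{trans} now reduces to $\alpha=J\beta$. Its components along $\hn\Sigma$ and $J\hn\Sigma$ are
\[
\ip w{u_\Sigma}=0,\qquad\ip{iv}{u_\Sigma}=\ip vw .
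\]
Since $\ip vw>0$ by~\eqref{vw}, the only solution is $u_\Sigma=iw$. With~\eqref{radial} this says $(\Delta\,u)_\Sigma=iz$, so
\begin{equation}\label{sep}
u=\frac{X(r)+iz\Sigma}{r^2+\Sigma^2},\qquad v=-u_r,\qquad w=-iu_\Sigma .
\end{equation}
Here $X$ is a complex function, and $X=rv_0+O(1/r)$ by~\eqref{uexp}.

The Hessian of $\Ham$ is symmetric, so $v=\Ham'(w)$ implies $\ip{v_r}{w_\Sigma}=\ip{v_\Sigma}{w_r}$. The right-hand side is $\ip{u_{r\Sigma}}{iu_{r\Sigma}}=0$. Hence $\ip{u_{rr}}{iu_{\Sigma\Sigma}}=0$, or equivalently
\begin{equation}\label{key}
\ip{u_{rr}+u_{\Sigma\Sigma}}{iu_{\Sigma\Sigma}}=0 .
\end{equation}
From~\eqref{sep},
\begin{align*}
\Delta^2(u_{rr}+u_{\Sigma\Sigma})&=X''\Sigma^2+r^2X''-4rX'+4X,\\
\tfrac12\Delta^3u_{\Sigma\Sigma}&=iz\Sigma^3+3X\Sigma^2-3izr^2\Sigma-r^2X .
\end{align*}
At fixed $r$, \eqref{key} is therefore a polynomial equation in $\Sigma$ that holds on an interval. Its $\Sigma^5$ and $\Sigma^4$ coefficients give
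\begin{equation}
\ip{X''}{z}=0,\qquad\ip{X''}{iX}=0 .
\end{equation}
The first equation and the asymptotics of $X$ give $\ip Xz=Nr$. So $z$ and $iX$ are linearly independent over $\mathbb R$ for $r\ne0$. Hence $X''=0$ and $X=rv_0$.

Substituting in~\eqref{sep}, with $\zeta=r-i\Sigma$, we find
\begin{equation}\label{exact}
\re u=\re\frac{\hat q+ip}{\zeta},\quad\ \im u=\im\frac{q+i\hat p}{\zeta},\quad\ e+ib=\frac{\hat q+ip}{\zeta^2},\quad\ d+ih=\frac{q+i\hat p}{\zeta^2}.
\end{equation}
Here $\hat q+ip\ne0$, because $N=q\hat q+p\hat p>0$. So $w$ cannot reach zero at a point of $\Oi$, and~\eqref{exact} holds on the whole ray. It extends to the two axial rays by continuity.

For $f$ holomorphic in $\zeta$, the Cauchy--Riemann equations give $\nabla_\perp\im f=-J\nabla_\perp\re f$. Together with $\bB_\perp=-J\bE_\perp$, this turns~\eqref{exact} into~\eqref{KN}. Comparing~\eqref{exact} with~\eqref{dh} shows that $\Lg_S$ and $\Lg_P$ take the constant values~\eqref{linear}. Then $\Lg-c_SS-c_PP$ is constant along each ray, and it tends to zero at infinity. Finally, $S+iP=(\hat q+ip)^2/(2\zeta^4)$ maps the open half-strip $\{r\text{ large},\ |\Sigma|<|\ba|\}$ onto an open set.
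\end{proof}

\begin{corollary}[Theories without the rotating branch]\label{cor:nonlin}
Case \textup{(ii)} cannot occur in any of the following admissible theories:
\begin{enumerate}
\item those for which $\Lg$ is not linear on any open set;
\item those for which $\Lg$ is nonlinear, and real-analytic on its connected domain with the origin removed;
\item causal CH theories, unless $\ell(\tau)=\tau$ on some interval $[0,\tau_0]$ with $\tau_0>0$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first statement is immediate, and the second follows by analytic continuation. For CH theories, \eqref{CH} gives $\kappa=\ee^{-2\gamma}$, so (ii) needs $\gamma=0$. Then $v_0=z$, and \eqref{exact} gives $v=w$. Hence $\ld=1$ along each ray, on which $\tau$ takes all sufficiently small positive values.
\end{proof}

\section{Kerr--Schild double copy}\label{sec:DC}

\subsection{Classification of single copies}

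A \emph{single copy} is a potential $A_\mu=\phi\,k_\mu$, with $k$ a congruence, whose fields solve~\eqref{eom} and~\eqref{const} on $\Omega$ and are $O(|\bx|^{-2})$. We do not require $\phi\to0$ at infinity, so the shifted gauge of~\cite{PT,BA} is included. In the sign convention of those papers, \eqref{optics} gives
\begin{equation}\label{single}
\bE=-\nabla\phi,\qquad\bB=-\nabla\times(\phi\,\bn)=\frac{2\Sigma\phi}{\Delta}\,\bn-\bn\times\bE
\end{equation}
on $\Oi$. More generally $\nabla\times\bn$ is parallel to $\bn$ on all of $\Omega$, by~\eqref{cong}. Every single copy is therefore an aligned field.

\begin{proposition}\label{prop:single}
A single copy in an admissible NED has $p=0$. If $q=0$, then $\phi$ is constant on $\Oi$. If $q\ne0$, then after a translation one of the following holds on $\Oi$.
\begin{itemize}
\item[\textup{(i)}] $\bn=\bx/r$ and $\phi=A_t(r)+c$, with $c$ constant. Here $A_t=\int_r^\infty E\,\dd r$ is the potential of the electrostatic point charge, whose field is $E(r)=\re\Ham'(q/r^2)$.
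\item[\textup{(ii)}] $k$ is the Kerr congruence and $\phi=\hat q\,r/\Delta$. The double copy is the Kerr metric of mass $\hat q/2$, and $\Lg$ is linear on an open set.
\end{itemize}
\end{proposition}
\begin{proof}
Since $\Oi$ is connected, $\phi=\re u+c$. If $z=0$, then $u=0$. Otherwise, comparing~\eqref{single} with the imaginary part of~\eqref{radial} gives $p=2c\Sigma=2c\,\ba\cdot\bn$ for all $\bn$. Hence $p=0$ and $c\,\ba=0$. The rest is Theorem~\ref{thm:rigid}.
\end{proof}

\subsection{A no-go theorem without symmetry}

A \emph{focal point} of a ray is a point where $\Delta=0$. The focal points form the centre in case~(i) and the Kerr ring in case~(ii). Let $K=R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ be the Kretschmann scalar of the metric~\eqref{KS}.

\begin{theorem}[No-go]\label{thm:nogo}
Consider a single copy with $q\ne0$ in an admissible NED, with any compact source $\Gamma$.
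\begin{enumerate}
\item $K\to\infty$ along every ray of $\Oi$ that runs into a focal point. In case \textup{(i)}, for every constant $c$,
\begin{equation}\label{bound}
\liminf_{r\to0}\,r^2K\ge8E_0^2,\qquad E_0\equiv\lim_{r\to0}|E(r)|\in(0,\infty].
\end{equation}
\item Suppose that $\Gamma$ has zero two-dimensional Hausdorff measure, as does any finite union of points and smooth curves. Then case \textup{(i)} holds on all of $\Omega$, and almost every ray reaches the centre. In particular, the double copy is singular.
\end{enumerate}
\end{theorem}
\begin{proof}
1. In case (ii) the rays in question are equatorial, and on them the Kerr metric has $K=12\hat q^2/r^6$. In case (i) we argue as in~\cite{BA}, starting from the formula~\cite{PT}
\[
K=\frac{4\phi^2}{r^4}+\frac{4E^2}{r^2}+E'^2 .
\]
By T1, $|E|$ is positive and increases as $r$ decreases. So $E_0$ exists and is positive, and $\phi$ is monotonic. If $\phi\to0$ at the centre, then $|\phi|/r\to E_0$. Otherwise $|\phi|/r\to\infty$. In both cases~\eqref{bound} follows.

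2. The map~\eqref{xrn} is defined on all of $\mathbb R\times S^2$ and is a local diffeomorphism where $\Delta\ne0$. Cover that region by countably many sets on which the map has a Lipschitz inverse. Lipschitz maps preserve sets of zero area. Hence, for almost every $\bn\in S^2$, the line~\eqref{xrn} does not meet $\Gamma$ at any point with $\Delta\neq0$.

In case (ii), $\Delta>0$ on every non-equatorial line, so some complete line would be a ray in $\Omega$. Along it $\bn\cdot\bx/|\bx|\to-1$ as $r\to-\infty$, which contradicts~\eqref{cong}. So case (i) holds, and almost every half-line $r>0$ lies in $\Oi$. Then $\Oi$ is dense, and the formulas for $\bn$ and $\phi$ extend to $\Omega$ by continuity. The centre belongs to $\Gamma$, because $\bn$ has no limit there.
\end{proof}

The constant in~\eqref{bound} cannot be improved. Theories of Born--Infeld type have $E_0^2=2\tm$, where $\tm$ is the end point of the domain of $\ell$. In the gauge $\phi(0)=0$ they give $K\simeq16\tm/r^2$~\cite{BA}. They are therefore optimal among all stationary single copies with the same $E_0$.

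\begin{remark}[Extended sources]
In the theories of Corollary~\ref{cor:nonlin}, $K$ can be bounded only if $\Gamma$ meets every half-line $r>0$ from the centre. A rotating disc, or any other planar source, fails this test. A charged ball passes it, and extended sources do produce regular double copies~\cite{MS,EKM}. Even then the field on $\Oi$ is exactly that of a point charge.
\end{remark}

\section{Einstein--NED black holes}\label{sec:BH}

\subsection{Reduction to flat space}

We now couple the theory to gravity, in the normalisation of~\cite{BA} and with zero cosmological constant:
\begin{equation}\label{einstein}
G^\mu{}_\nu=2T^\mu{}_\nu,\qquad T^\mu{}_\nu=\Lg_SF^{\mu\rho}F_{\nu\rho}+(\Lg-P\Lg_P)\,\delta^\mu_\nu .
\end{equation}
A \emph{Kerr--Schild solution} is a $t$-independent solution of~\eqref{einstein} and of the NED equations on $\mathbb R\times\Omega$, with
\begin{equation}\label{gBH}
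g_{\mu\nu}=\eta_{\mu\nu}+\Phi\,k_\mu k_\nu,\qquad\Phi=O(|\bx|^{-1}),\qquad\nabla\Phi=O(|\bx|^{-2}).
\end{equation}
Here $k$ is a congruence and the electromagnetic fields are $O(|\bx|^{-2})$. No ansatz is made for $F_{\mu\nu}$. Kerr--Schild coordinates cross horizons, so $\Omega$ may include a black-hole interior.

We use the following standard properties of~\eqref{gBH} with geodesic $k$~\cite{GG,Exact,MOW}: $\det g=-1$, $g^{\mu\nu}=\eta^{\mu\nu}-\Phi k^\mu k^\nu$, $R_{\mu\nu}k^\mu k^\nu=0$, and
\begin{equation}\label{Ricci}
R^\mu{}_\nu=\tfrac12\partial_\rho\big[\partial^\mu(\Phi k^\rho k_\nu)+\partial_\nu(\Phi k^\rho k^\mu)-\partial^\rho(\Phi k^\mu k_\nu)\big].
\end{equation}
Indices on the right-hand side are raised with $\eta$.

\begin{lemma}[Alignment]\label{lem:flat}
The electromagnetic field of a Kerr--Schild solution is an aligned field on flat space, and $T^\mu{}_\nu$ equals its flat-space value.
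\end{lemma}
\begin{proof}
Contracting~\eqref{einstein} with $k_\mu k^\nu$ and using $\Lg_S>0$ shows that $F_{\mu\nu}k^\nu$ has zero norm. It is also orthogonal to $k$, so it is proportional to $k_\mu$. The terms containing $\Phi$ then cancel in $g^{\mu\rho}g^{\nu\sigma}F_{\rho\sigma}$. Since $\det g=-1$, none of $S$, $P$, $T^\mu{}_\nu$ or the NED equations depends on $\Phi$.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}[Kerr--Schild black holes]\label{thm:BH}
Consider a Kerr--Schild solution of an admissible NED with $z=q+ip\ne0$. After a translation, one of the following holds on $\Oi$, with $m$ constant.
\begin{itemize}
\item[\textup{(i)}] It is the static spherical solution, with field~\eqref{dyon} and
\begin{equation}\label{Phistatic}
\Phi=\frac{m-\Uc(r)}{r},\qquad\Uc(r)=2\int_r^\infty s^2\,\Ham(z/s^2)\,\dd s .
\end{equation}
\item[\textup{(ii)}] It is the Kerr--Newman solution, with field~\eqref{KN} and
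\begin{equation}\label{PhiKN}
\Phi=\frac{mr-c_S(\hat q^2+p^2)}{r^2+(\ba\cdot\bn)^2},
\end{equation}
and $\Lg$ is linear on an open set.
\end{itemize}
For the theories of Corollary~\ref{cor:nonlin}, only \textup{(i)} occurs.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:flat}, Theorem~\ref{thm:rigid} determines $k$ and $F$. Let $\Phi_0$ be~\eqref{Phistatic} or~\eqref{PhiKN}, respectively, with $m=0$. In case (i), $1-\Phi_0$ is the metric function of the known static solution~\cite{RTbh}. In case (ii), \eqref{linear} makes $T^\mu{}_\nu$ equal to $c_S$ times the Maxwell stress tensor, and $\Phi_0$ gives the Kerr--Newman solution~\cite{DKS}. So in both cases $\Phi_0$ solves~\eqref{einstein} with the given $k$ and $F$.

The tensor $T^\mu{}_\nu$ does not depend on $\Phi$, and~\eqref{Ricci} is linear in $\Phi$. Hence~\eqref{Ricci} vanishes for $\delta\Phi=\Phi-\Phi_0$. Its $\nu=0$ components are Maxwell's equations for $A_\mu=\delta\Phi\,k_\mu$. The fields of this potential are $O(|\bx|^{-2})$ by~\eqref{single} and~\eqref{gBH}. It is thus a single copy in Maxwell theory, with the same congruence and the compact source $\mathbb R^3\setminus\Oi$. Since $\delta\Phi\to0$ at infinity, Proposition~\ref{prop:single} gives $\delta\Phi=mr/\Delta$.
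\end{proof}

The standard Newman--Janis algorithm produces metrics with the Kerr congruence and $\Phi=r\,m(r)/\Delta$~\cite{GG,KTS}. By Theorem~\ref{thm:BH}, if such a metric has $\ba\ne0$, obeys~\eqref{gBH} and is not Kerr--Newman, then no stationary field with Coulomb fall-off can source it. This remains so if one changes the gauge potential, or replaces the Lagrangian by any other admissible one.

For CH theories, $\Ham$ depends only on $|w|$, so~\eqref{Phistatic} is the electric solution with $Q=\sqrt{q^2+p^2}$~\cite{RTbh}. Unless the theory is exactly Maxwell at weak fields, the interior branches found in~\cite{HHK,RTbh,BA} therefore exhaust the charged Kerr--Schild solutions.

\section{Examples}\label{sec:ex}

\subsection{ModMax and its deformations}

Every CH theory with $\gamma>0$ has $\kappa=\ee^{-2\gamma}<1$, so~\eqref{res} excludes the Kerr twist $l=1$. This agrees with~\cite{BCH}. There the dipole component $A_\varphi$ decays as $r^{-\delta}$ with $\delta(\delta+1)=2\ee^{-2\gamma}$, whereas~\eqref{KS} requires $\delta=1$.

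The dipole argument does not settle the problem, because~\eqref{res} has other solutions at
\begin{equation}
\ee^{2\gamma}=\tfrac12l(l+1)=3,\,6,\,10,\dots
\end{equation}
At these couplings the linear condition~\eqref{second} admits a $(2l+1)$-parameter family of congruences with both twist and shear. They are removed by the quadratic condition that~\eqref{W} be constant. For example, take $l=2$, $\kappa=\frac13$ and $\Sigma=\frac12(3\mu^2-1)$, where $\mu$ is the cosine of the polar angle. Then $|\hn\Sigma|^2=9\mu^2(1-\mu^2)$ and $|\Pi|^2=\frac94(1-\mu^2)^2$, so $\Wc=2\mu^4-2\mu^2-\frac13$, which is not constant.

\subsection{Born--Infeld and other theories with a Maxwell limit}

For CH theories with $\gamma=0$, the Kerr congruence passes all three asymptotic tests. The obstruction can then be seen directly, which gives a check independent of~\eqref{key}. Take $z=q>0$. On an equatorial ray, \eqref{radial} is the equation of the static point charge, so $X=r^2A_t(r)$ in~\eqref{sep}. It follows that
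\[
b=\frac{2\Sigma r^2A_t}{\Delta^2},\qquad h=\frac{2\Sigma rq}{\Delta^2}.
\]
By~\eqref{CH}, $b=\ld\,h$. Letting $\Sigma\to0$, a rotating solution must satisfy
\begin{equation}\label{equator}
\ld\big(\tau(r)\big)=\frac{rA_t(r)}{q}=r\int_r^\infty\frac{\dd s}{s^2\,\ld(\tau(s))}.
\end{equation}
Causality gives $\ld\ge1$, so the left-hand side is at least $1$ and the right-hand side is at most $1$. Equality requires $\ld\equiv1$ along the ray. At large $r$ the two sides differ by $\frac35\ddot\ell(0)\,q^2/r^4+O(r^{-8})$. This is non-zero for the Born--Infeld, logarithmic, $q$-deformed and power-law theories of~\cite{BA}, apart from their Maxwell limits.

\subsection{Role of the hypotheses}

Case (ii) does occur in theories other than Maxwell's. Let $\ell$ be smooth and convex, equal to $\tau$ on $[0,\tau_0]$ and nonlinear beyond. This theory is causal, and Kerr--Newman solves it outside a sufficiently large ball. So Theorem~\ref{thm:rigid} cannot conclude that $\Lg$ is linear everywhere.

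The conditions at infinity are also needed. The rotating solutions of Garc\'ia-D\'iaz~\cite{GD,AB} are nonlinear and of Kerr type, but their electrostatic potential grows linearly with $r$. They violate the fall-off in~\eqref{aligned}.

\section{Discussion}\label{sec:disc}

In the theories of Corollary~\ref{cor:nonlin}, the spherical symmetry assumed in~\cite{PT,BA} is a consequence of the Kerr--Schild form and the field equations. The no-go theorem for point charges thus extends to every isolated stationary single copy whose source leaves the centre exposed. The same flat-space theorem governs the Einstein--NED system, because an aligned field does not feel the Kerr--Schild term of the metric.

Two points of interpretation follow.

\emph{First}, the two basic examples of the classical double copy behave differently under nonlinear corrections. The Coulomb--Schwarzschild pair deforms for every admissible Lagrangian, while the rotating pair has no deformation. A double copy of a spinning Born--Infeld charge must therefore modify the map~\eqref{KS}. By~\eqref{equator}, this is needed already at the first nonlinear order.

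\emph{Second}, Theorem~\ref{thm:BH} does not forbid rotating black holes in NED. Perturbative and near-horizon solutions are known~\cite{KTS,BCH,HHKrot}. The theorem says that, in the theories of Corollary~\ref{cor:nonlin}, their asymptotically flat completions lie outside the class~\eqref{gBH}.

The following cases are not covered by our proof:
\begin{itemize}
\item (A)dS backgrounds, since Lemma~\ref{lem:exp} relies on flat asymptotics.
\item Time-dependent congruences, such as those of accelerating charges.
\item Double Kerr--Schild metrics, in which magnetic charge is mapped to NUT charge~\cite{NUT}.
\item Points of $\Omega\setminus\Oi$, which are hidden behind a source of positive area.
\end{itemize}

\appendix
\section{A lemma on spherical harmonics}\label{app:harm}

\begin{lemma}\label{lem:harm}
Let $\Sigma\not\equiv0$ be a real spherical harmonic of degree $l\ge1$, let $\Pi$ be its traceless Hessian, and let $\kappa=2/[l(l+1)]$. If the function $\Wc$ in~\eqref{W} is constant, then $l=1$.
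\end{lemma}
\begin{proof}
Put $\lambda=l(l+1)$. The product rule and Bochner's formula on the unit sphere give
\[
|\hn\Sigma|^2=\big(\tfrac12\hn^2+\lambda\big)\Sigma^2,\qquad
2|\Pi|^2+\tfrac12\lambda^2\Sigma^2=\big(\tfrac12\hn^2+\lambda-1\big)|\hn\Sigma|^2 .
\]
Write $[f]$ for the projection of $f$ onto harmonics of degree $2l$. On these, $\frac12\hn^2+\lambda=-l^2$. Hence
\[
\big[|\hn\Sigma|^2\big]=-l^2\,[\Sigma^2],\qquad\big[|\Pi|^2\big]=\tfrac14l^2(l-1)^2\,[\Sigma^2],
\]
and
\begin{equation}
[\Wc]=\Big(1-\frac{8}{l(l+1)}+\frac{12-(l-1)^2}{(l+1)^2}\Big)[\Sigma^2]=\frac{4(l-1)(l+2)}{l(l+1)^2}\,[\Sigma^2].
\end{equation}
It remains to show that $[\Sigma^2]\ne0$. Extend $\Sigma$ to a homogeneous harmonic polynomial $Y$ on $\mathbb R^3$. If $[\Sigma^2]=0$, then $|\bx|^2$ divides $Y^2$. Since $|\bx|^2$ is irreducible, it would divide $Y$, and no non-zero harmonic polynomial is divisible by $|\bx|^2$. A constant $\Wc$ has $[\Wc]=0$, so $l=1$.
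\end{proof}

\end{document}
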